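\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\vp}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\pmcg}{PMCG}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MainThm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Non-planar ends are unforgettable: a short proof]{A short proof that non-planar ends are continuously unforgettable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aramayona, de Pool, Skipper, Tao, Vlamis, and Wu proved that, for an infinite-genus 2-manifold with no planar ends, every continuous epimorphism from a mostly pure large subgroup of its mapping class group onto a large subgroup of another mapping class group is induced by a homeomorphism.
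We give a short proof of this theorem.
It uses no rigidity theorem for finite-type mapping class groups or curve graphs, and it needs neither Bridson's theorem on images of Dehn twists nor the classification of braided multitwists.
\end{abstract}

\maketitle

\section{Introduction}

Filling in a puncture of a surface produces an epimorphism of pure mapping class groups that is far from injective.
Aramayona, de Pool, Skipper, Tao, Vlamis, and Wu \cite{Source} showed that an end accumulated by genus cannot be forgotten in this way, at least not continuously.
The purpose of this article is to give a short proof of their theorem.

Let \(M\) be an orientable 2-manifold, meaning a surface without boundary.
We write \(\mcg(M)\) for the group of its orientation-preserving homeomorphisms up to isotopy, with the quotient of the compact-open topology.
We write \(\pmcg(M)\) for the subgroup fixing every end, \(\Gamma_c(M)\) for the subgroup of compactly supported classes, and \(\Gamma(M)\) for the closure of \(\Gamma_c(M)\).
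The following terms come from \cite{Source}.

\begin{Def}
Suppose \(M\) has infinite type.
A subgroup \(G\) of \(\mcg(M)\), with the subspace topology, is \emph{large} if \(\Gamma(M)\le G\), and \emph{mostly pure} if the index \([G:G\cap\pmcg(M)]\) is countable.
\end{Def}

A homomorphism from a subgroup of \(\mcg(M)\) to a subgroup of \(\mcg(M')\) is \emph{induced by a homeomorphism} if it has the form \([g]\mapsto[HgH^{-1}]\) for a homeomorphism \(H\colon M\to M'\).

\begin{MainThm}[\cite{Source}]
Let \(M\) be an orientable 2-manifold of infinite genus with no planar ends, and let \(G\le\mcg(M)\) be large and mostly pure.
Let \(M'\) be an orientable 2-manifold, and let \(G'\le\mcg(M')\) be large.
Then any continuous epimorphism \(\vp\colon G\to G'\) is induced by a homeomorphism.
\end{MainThm}

As in \cite{Source}, the word ``large'' presupposes that \(M'\) has infinite type, and nothing else is assumed about \(M'\).
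Taking \(G'=G\) shows that \(G\) is Hopfian as a topological group.

The proof has three steps.
First, the image of a non-separating twist \(t_a\) is a multitwist, because the twists that commute with \(t_a\) can be pushed to infinity.
Second, this multitwist is a single twist.
The main observation here is that if disjoint curves \(b\) and \(c\) each cross \(a\) once, then \(t_c^{-1}t_b\) moves \(a\) off itself, and a multitwist can move a multicurve off itself in very few ways (Lemma~\ref{lem:once}).
Third, we build an embedding \(M\to M'\) one band at a time.
The hypothesis on the ends enters only after this, for a visible reason: an embedding cannot put a handle inside a disk.

Beyond the material in the textbook \cite{Primer} and basic facts about infinite-type surfaces, we quote one result: \(\pmcg(M)/\Gamma(M)\) is abelian \cite{APV,PV}.
As in \cite{Source}, it serves only to show that \(\vp\) does not kill the twists.

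\subsubsection*{Motivation and context}

The proof in \cite{Source} rests on three substantial theorems about finite-type surfaces.
Bridson's theorem \cite{Bridson} shows that twists go to roots of multitwists, and the roots are then removed in several stages.
De Pool's classification of braided multitwists \cite{Braided} is used to pass from multitwists to twists.
The classification of homomorphisms by Aramayona and Souto \cite{AS}, applied along a specially constructed generating set for \(\Gamma_c(M)\), produces the homeomorphism.
De Pool \cite{DePool} later showed that multitwist-preserving homomorphisms in finite type are induced by families of disjoint embeddings.
This gives another route through the last two stages, but it too depends on \cite{Braided}.
We use none of these results.

We do keep the overall plan of \cite{Source}, along with two of its devices: writing \(t_a\) as a product of twists about curves disjoint from \(a\), and exploiting a generating set whose intersection graph is a tree.
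Lemma~\ref{lem:countable} is due to Bavard, Dowdall, and Rafi \cite[Proposition~4.2]{BDR}, and we include a proof.
For a single curve, the conclusion of Lemma~\ref{lem:once} appears in the case analysis of \cite{Braided}, where it is drawn from an intersection formula attributed to Ivanov.
We need it for multicurves and prove it directly.
Applying it to \(t_c^{-1}t_b\), which is what replaces \cite{Braided}, appears to be new.
Proposition~\ref{prop:embedding} is in the spirit of the results on twist-preserving homomorphisms in \cite{AS,DePool} and \cite[Theorem~3]{ALM}.
Enlarging a surface by one band and one twist at a time is a familiar technique; see, for instance, \cite{CS}.

\section{Preliminaries}

\subsection{Surfaces and curves}

Surfaces are connected, oriented, and second countable.
A \emph{curve} is an isotopy class of simple closed curves bounding neither a disk nor a once-punctured disk, and we pass freely between curves and representatives.
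Two curves \emph{cross} if their geometric intersection number \(i(\cdot,\cdot)\) is positive.
A \emph{multicurve} is a finite set of pairwise non-crossing curves, and \(i\) is extended to multicurves additively.
A \emph{chain} is a sequence of curves in which consecutive curves cross once and no other pairs cross.

A \emph{cut pair} is an ordered pair of distinct disjoint curves whose union is non-separating.
By the change of coordinates principle \cite[\S1.3]{Primer}, the group \(\Gamma_c(N)\) of a 2-manifold \(N\) acts transitively on non-separating curves and on cut pairs.

\subsection{Mapping class groups and their topology}

Let \(N\) be a 2-manifold of infinite type.
The \emph{Alexander method} \cite{HMV} says that a mapping class of \(N\) fixing every curve is trivial.
Choose an exhaustion \(L_1\subset L_2\subset\cdots\) of \(N\) by finite-type subsurfaces whose complementary components have infinite type.
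For a finite-type subsurface \(S\), possibly disconnected, let \(U(S)\) be the subgroup of classes having a representative that is the identity on \(S\).
The group \(\mcg(N)\) is Polish, each \(U(S)\) is open, and the \(U(L_n)\) form a neighborhood basis of the identity; see \cite[\S4]{AV}.

A mapping class is \emph{finitely supported} if it has a representative supported in some \(L_n\).
There are only countably many such classes.

\begin{Lem}
\label{lem:countable}
If an element \(f\) of a large subgroup of \(\mcg(N)\) has countable conjugacy class in that subgroup, then \(f\) is finitely supported.
\end{Lem}

\begin{proof}
The centralizer of \(f\) in the Polish group \(\Gamma(N)\) is closed and has countable index, so it is open by Baire's theorem.
Hence, for some \(n\), the class \(f\) commutes with the twist about every curve that can be isotoped off \(L_n\), and so it fixes all these curves.
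Thus \(f\) preserves each component of \(N\ssm L_n\), and by the Alexander method it is isotopic to the identity there.
\end{proof}

For finitely supported \(f\), let \(\sigma(f)\) be its \emph{canonical reduction system}: the set of curves that are periodic under \(f\) and cross no periodic curve.
It has the following properties.
\begin{enumerate}
\item[(R1)] \(\sigma(f)\) is a multicurve, and \(\sigma(gfg^{-1})=g(\sigma(f))\) for all \(g\in\mcg(N)\).
\item[(R2)] No non-zero power of \(f\) fixes a curve that crosses \(\sigma(f)\).
\item[(R3)] \(f\) preserves each infinite-type component of \(N\ssm\sigma(f)\) and is isotopic to the identity on it.
\end{enumerate}
This is the Nielsen--Thurston classification \cite{BLM}, \cite[Chapter~13]{Primer}, applied in the interior of \(L_n\) for large \(n\).
For (R3), note that a piece of the decomposition adjacent to \(\partial L_n\) contains a subsurface with non-abelian fundamental group on which \(f\) is the identity.
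So \(f\) is neither pseudo-Anosov nor of non-trivial finite order on that piece.

\subsection{Twists}

We write \(t_a\) for the left Dehn twist about \(a\).
A \emph{multitwist along} a multicurve \(Y\) is a product \(\prod_{y\in Y}t_y^{n_y}\) with every \(n_y\ne0\).
It determines \(Y\), which is its canonical reduction system, and it determines the exponents.
We use the basic properties of twists from \cite[Chapter~3]{Primer}, including \(gt_ag^{-1}=t_{g(a)}\) and
\begin{align}
t_at_b(a)&=b &&\text{if } i(a,b)=1, \label{eq:braid}\\
i(t_z(x),y)&=i(z,x)\,i(z,y) &&\text{if } i(x,y)=0. \label{eq:product}
\end{align}

The next lemma is the only fact we need about multitwists whose exponents may have mixed signs.

\begin{Lem}
\label{lem:once}
Let \(X\) be a multicurve in \(N\), and let \(F=\prod_{y\in Y}t_y^{n_y}\) be a multitwist along \(Y\).
If \(i(F(X),X)=0\), then \(|n_y|\,i(y,X)\le1\) for every \(y\in Y\).
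\end{Lem}

\begin{proof}
Realize \(X\) and \(Y\) by geodesics in a complete hyperbolic metric.
Call the lifts to \(\mathbb H^2\) of the curves of \(X\) \emph{strands}, and those of the curves of \(Y\) \emph{walls}.
Fix \(y\in Y\) with \(d=i(y,X)>0\), and set \(n=|n_y|\).
Let \(\ell\) be a wall over \(y\), and let \(L\) and \(R\) be the two complementary regions of the walls that are adjacent to \(\ell\).
Represent \(F\) by a homeomorphism that preserves \(Y\) and is supported in thin annuli about \(Y\).
Away from the lifted annuli, some lift \(\widetilde F\) is the identity on \(L\) and equals \(\tau^n\) on \(R\), where \(\tau\) is a suitable generator of the stabilizer of \(\ell\).

Number the strands crossing \(\ell\) consecutively as \(X_k\), \(k\in\mathbb Z\), so that \(\tau X_k=X_{k+d}\).
Moving away from \(\ell\), the strand \(X_k\) leaves \(L\) through a wall \(L_k\) and leaves \(R\) through a wall \(R_k\).
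Since strands are disjoint, both sequences of walls advance weakly monotonically in the direction of \(\tau\).
Moreover, \(L_{k+d}=\tau L_k\ne L_k\) and \(R_{k+d}=\tau R_k\ne R_k\).

Take any \(k\) with \(L_k\ne L_{k+1}\).
The line \(\widetilde F(X_k)\) starts behind \(L_k\) and ends behind \(\tau^nR_k=R_{k+nd}\), whereas \(X_{k+1}\) starts behind \(L_{k+1}\) and ends behind \(R_{k+1}\).
If \(R_{k+1}\ne R_{k+nd}\), then the endpoints of these two lines are linked, contradicting \(i(F(X),X)=0\).
Therefore
\[
R_{k+1}=R_{k+2}=\dots=R_{k+nd}.
\]
As \(R_{k+1+d}\ne R_{k+1}\), it follows that \(n=1\), and that \(R_j\ne R_{j+1}\) exactly when \(j\equiv k \pmod d\).
Since \(k\) was an arbitrary index at which the sequence \((L_j)\) changes, the two sequences change at exactly the same indices.

So, at every wall, two strands crossing it have the same next wall on one side if and only if they have the same next wall on the other side.
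If \(d\ge2\), then \(X_{k+1}\) and \(X_{k+2}\) both cross \(\ell\) and \(R_{k+1}\), and by induction they cross the same bi-infinite sequence of walls.
They then have the same endpoints, which is impossible for distinct geodesics.
Hence \(d=1\).
\end{proof}

\section{Generating one band at a time}

Let \(K\) be a compact surface of genus \(g\ge2\) with \(r\ge1\) boundary components, and let \(\mcg(K,\partial K)\) be its mapping class group relative to the boundary.
Humphries's theorem \cite{Humphries}, in the form given in \cite[\S4.4.3 and \S4.4.4]{Primer}, says that this group is generated by the twists about the following \(2g+r\) non-separating curves:
\begin{itemize}
\item a chain \(c_1,\dots,c_{2g}\);
\item a boundary component \(c_0\) of a regular neighborhood of \(c_1\cup c_2\cup c_3\), which crosses only \(c_4\);
\item disjoint curves \(e_1,\dots,e_{r-1}\), each crossing only \(c_{2g}\), once, which divide the region of \(K\ssm\bigcup c_i\) containing \(\partial K\) into \(r\) pieces, one for each boundary component.
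\end{itemize}
We call any image of this collection under a homeomorphism of \(K\) a \emph{Humphries system}.
Two of its curves cross at most once, and its intersection graph is a tree.

\begin{Lem}
\label{lem:arc}
For every non-separating properly embedded arc \(\alpha\) in \(K\), there is a Humphries system in which exactly one curve meets \(\alpha\), and that curve crosses \(\alpha\) once.
\end{Lem}

\begin{proof}
Up to homeomorphisms of \(K\), which may permute the boundary components, such an arc is determined by whether its endpoints lie on the same boundary component.
It is therefore enough to find an arc of each kind for the system above.
If \(r\ge2\), the two sides of \(e_1\) lie in different pieces, so an arc crossing only \(e_1\), once, joins two different boundary components.
For every \(r\), some segment of \(c_{2g}\) has the same piece on both sides; when \(r\geq 2\), take a segment next to \(e_1\).
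An arc crossing only this segment, once, joins a boundary component to itself.
Both arcs are non-separating, since each crosses a closed curve once.
\end{proof}

A \emph{band} attached to \(K\) is a rectangle glued to \(\partial K\) along two opposite sides.
Every 2-manifold \(M\) of infinite genus has an exhaustion \(K_0\subset K_1\subset\cdots\) in which \(K_0\) has genus two and one boundary component, and \(K_{n+1}\) is obtained from \(K_n\) by attaching a band and then a collar.
Indeed, start with an exhaustion by compact subsurfaces, beginning with \(K_0\), that have no relatively compact complementary components.
Each of these is obtained from the previous one by attaching only 1-handles.

\section{Epimorphisms that do not kill a twist}

The main theorem will follow quickly from the next statement, which is equivalent to \cite[Proposition~5.3]{Source}.
The results of \cite{Source} on full mapping class groups are also deduced from it.

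\begin{Thm}
\label{thm:twist}
Let \(M\) be an orientable 2-manifold of infinite genus with no planar ends, let \(M'\) be an orientable 2-manifold, and let \(G\le\mcg(M)\) and \(G'\le\mcg(M')\) be large.
If \(\vp\colon G\to G'\) is a continuous epimorphism whose kernel contains no non-separating Dehn twist, then \(\vp\) is induced by a homeomorphism.
\end{Thm}

We assume these hypotheses throughout the section.
We show that twists go to multitwists (Lemma~\ref{lem:multitwist}), that these cross in the expected way (Lemma~\ref{lem:matching}), and that they are single twists (Proposition~\ref{prop:twist}).
We then construct an embedding (Proposition~\ref{prop:embedding}) and straighten it to a homeomorphism.

For a non-separating curve \(a\) in \(M\), set \(f_a=\vp(t_a)\).
The conjugacy class of \(t_a\) is countable and \(\vp\) is onto, so the conjugacy class of \(f_a\) is countable.
By Lemma~\ref{lem:countable}, \(f_a\) is finitely supported.
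Set \(\sigma_a=\sigma(f_a)\).
By (R1),
\begin{equation}
\label{eq:equivariant}
\sigma_{g(a)}=\vp(g)(\sigma_a)\qquad\text{for all } g\in G.
\end{equation}
If \(i(a,b)=0\), then \(f_b\) permutes the finite set \(\sigma_a\), so (R2) gives
\begin{equation}
\label{eq:disjoint}
i(\sigma_a,\sigma_b)=0.
\end{equation}

\begin{Lem}
\label{lem:multitwist}
The class \(f_a\) is a multitwist along \(\sigma_a\).
If \((a,c)\) is a cut pair, then \(\sigma_a\) and \(\sigma_c\) have no curve in common.
\end{Lem}

\begin{proof}
Let \(S\) be the union of a regular neighborhood of \(\sigma_a\) with the finite-type components of its complement.
We claim that for every cut pair \((a,c)\),
\begin{equation}
\label{eq:far}
f_c\in U(S)\qquad\text{and}\qquad\sigma_a\cap\sigma_c=\varnothing.
\end{equation}
Since \(M\) has infinite genus, there are cut pairs \((a,c_n)\) with \(c_n\) leaving every compact set.
Then \(t_{c_n}\to1\), so \(f_{c_n}\to1\) by continuity.
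Choose a curve crossing each curve of \(\sigma_a\).
For large \(n\), the class \(f_{c_n}\) lies in \(U(S)\) and fixes the chosen curves, so by (R2) the claim holds for \(c=c_n\).
Any other cut pair \((a,c)\) is the image of \((a,c_n)\) under some \(g\in G\).
The class \(\vp(g)\) preserves \(\sigma_a\), so it preserves \(S\) and normalizes \(U(S)\).
Conjugating by \(\vp(g)\) proves the claim.

Now take a compact subsurface of genus two having \(a\) as a boundary component.
Its non-separating curves form cut pairs with \(a\), and by Humphries's theorem \(t_a\) lies in the group generated by the twists about them.
Hence \(f_a\in U(S)\).
Together with (R3), this shows that \(f_a\) is isotopic to the identity on every component of \(M'\ssm\sigma_a\).
So \(f_a\) is a product of powers of twists about the curves of \(\sigma_a\), and no exponent vanishes because \(\sigma(f_a)=\sigma_a\).
\end{proof}

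\begin{Lem}
\label{lem:matching}
If \(i(a,b)=1\), then each curve \(y\in\sigma_b\) satisfies \(i(y,\sigma_a)=1\) and has exponent \(\pm1\) in \(f_b\).
\end{Lem}

\begin{proof}
Choose \(c\) so that \(i(a,c)=1\) and \((b,c)\) is a cut pair.
By \eqref{eq:braid}, we have \(t_b(a)=t_a^{-1}(b)\) and \(t_c(a)=t_a^{-1}(c)\).
These two curves are disjoint, so \(t_c^{-1}t_b(a)\) is disjoint from \(a\).
By \eqref{eq:equivariant} and \eqref{eq:disjoint}, the class \(F=f_c^{-1}f_b\) satisfies \(i(F(\sigma_a),\sigma_a)=0\).
By \eqref{eq:disjoint} and Lemma~\ref{lem:multitwist}, \(F\) is a multitwist along the disjoint union of \(\sigma_b\) and \(\sigma_c\), and \(y\) has the same exponent \(n_y\) in \(F\) as in \(f_b\).
Lemma~\ref{lem:once} now gives \(|n_y|\,i(y,\sigma_a)\le1\).

Suppose \(i(y,\sigma_a)=0\).
Then \(f_a\), \(f_b\), and \(f_c\) all fix \(y\).
But \(t_at_ct_bt_a(b)=c\) by \eqref{eq:braid}, so \(y\in\sigma_c\) by \eqref{eq:equivariant}.
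This contradicts Lemma~\ref{lem:multitwist}.
\end{proof}

Exchanging \(a\) and \(b\), we see that crossing defines a bijection between \(\sigma_a\) and \(\sigma_b\) whenever \(i(a,b)=1\).

\begin{Prop}
\label{prop:twist}
The multicurve \(\sigma_a\) is a single curve.
\end{Prop}

\begin{proof}
Write \(\sigma_a=\{x_1,\dots,x_k\}\).
Since \(f_a\ne1\), we have \(k\ge1\).
We claim that, for any non-separating curve \(c\), each curve of \(\sigma_c\) crosses at most one of the \(x_j\).

Choose a compact subsurface \(K\) of genus at least two in which \(a\) and \(c\) are non-separating, and a Humphries system \(\cH\) in \(K\) containing \(a\).
Give \(x_j\) the label \(j\).
The intersection graph of \(\cH\) is a tree, so we can spread the labels to all the \(\sigma_b\), \(b\in\cH\), using the bijections above.
By Lemma~\ref{lem:matching} and \eqref{eq:disjoint}, curves with different labels do not cross.
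They cannot coincide either, because every labeled curve crosses a curve with the same label.
Hence there are pairwise disjoint subsurfaces \(S_1,\dots,S_k\) of \(M'\) such that \(S_j\) contains all the curves labeled \(j\).
Each \(f_b\) with \(b\in\cH\) preserves every \(S_j\).
Since \(c=g(a)\) for some \(g\) in the group generated by \(\{t_b\}_{b\in\cH}\), each curve of \(\sigma_c=\vp(g)(\sigma_a)\) lies in a single \(S_j\).
This proves the claim.

Suppose \(k\ge2\), and choose a curve \(z\) crossing both \(x_1\) and \(x_2\).
By \eqref{eq:product}, the curve \(t_z(x_1)\) crosses both \(x_1\) and \(x_2\).
But \(G'\) is large and \(\vp\) is onto, so \(t_z=\vp(g)\) for some \(g\in G\).
Then \(t_z(x_1)\in\sigma_{g(a)}\), contradicting the claim.
\end{proof}

Write \(\sigma_a=\{a'\}\).
By Lemma~\ref{lem:matching}, \(f_a=t_{a'}^{\pm1}\), and the sign does not depend on \(a\) because the \(f_a\) are conjugate.
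After reversing the orientation of \(M'\) if necessary, we have
\[
\vp(t_a)=t_{a'}.
\]
The map \(a\mapsto a'\) preserves intersection numbers \(0\) and \(1\); in particular, \(a'\) is non-separating.
By \eqref{eq:equivariant} and the surjectivity of \(\vp\), every non-separating curve in \(M'\) has the form \(a'\).

\begin{Prop}
\label{prop:embedding}
There is an orientation-preserving embedding \(h\colon M\to M'\) such that \(\vp(t_e)=t_{h(e)}\) for every simple closed curve \(e\) in \(M\).
\end{Prop}

\begin{proof}
Let \(K\subset M\) be a compact subsurface of genus at least two.
Call an orientation-preserving embedding \(h\colon K\to M'\) \emph{good} if \(h(c)=c'\) for every \(c\) in some Humphries system of \(K\).
In that case, the two homomorphisms \(\mcg(K,\partial K)\to\mcg(M')\) given by \(\vp\) and by \(h\) agree on generators.
So \(\vp(t_e)=t_{h(e)}\) for every simple closed curve \(e\subset K\), where the twist about an inessential curve is trivial.
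Embeddings extend over collars, so by the exhaustion in Section~3 it suffices to find a good embedding of \(K_0\) and to extend good embeddings over bands.

\emph{The first embedding.}
The surface \(K_0\) is a regular neighborhood of a chain \(c_1,\dots,c_4\).
The curves \(c_1',\dots,c_4'\) also form a chain, so there is an orientation-preserving embedding \(h\colon K_0\to M'\) with \(h(c_i)=c_i'\) for \(1\le i\le4\).
Let \(d_1\) and \(d_2\) be the boundary components of a regular neighborhood of \(c_1\cup c_2\cup c_3\); both are non-separating.
The chain relation \cite[Proposition~4.12]{Primer} says that \((t_{c_1}t_{c_2}t_{c_3})^4=t_{d_1}t_{d_2}\).
Applying \(\vp\) and \(h\) to it gives
\[
t_{d_1'}\,t_{d_2'}=t_{h(d_1)}\,t_{h(d_2)},
\]
so \(d_1'\) is \(h(d_1)\) or \(h(d_2)\).
The hyperelliptic involution of \(K_0\) preserves each \(c_i\) and exchanges \(d_1\) with \(d_2\).
Precomposing \(h\) with it if necessary, we get \(h(d_1)=d_1'\).
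As \(\{d_1,c_1,\dots,c_4\}\) is a Humphries system, \(h\) is good.

\emph{Extending over a band.}
Let \(h\colon K\to M'\) be good, and let \(K^+\subset M\) be obtained from \(K\) by attaching a band.
Apply Lemma~\ref{lem:arc} to the cocore of the band.
We obtain a Humphries system of \(K^+\) in which one curve \(c\) runs once through the band and all the others lie in \(K\).
Let \(\gamma\) be the arc \(c\cap K\), and let \(b\) be a curve of the system that crosses \(c\).
Identify \(K\) with \(h(K)\).
It suffices to isotope \(c'\) so that \(c'\cap K=\gamma\).
For then we can extend \(h\) by sending the band to a thin neighborhood of the arc \(c'\ssm\gamma\), and this extension takes \(c\) to \(c'\), so it is good.

Let \(K^-\) be \(K\) with a thin neighborhood of \(\gamma\) removed.
The surface \(K^-\ssm b\) is connected and has positive genus.
Indeed, it is obtained from \(K\) by cutting along the non-separating curve \(b\) and then along the two halves of \(\gamma\), each of which joins two different boundary components.

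For every simple closed curve \(e\subset K^-\), the twists \(t_c\) and \(t_e\) commute, so \(c'\) does not cross \(e\) in \(M'\).
Hence we may isotope \(c'\) off \(K^-\).
(Add to \(K^-\) any complementary disks, and isotope \(c'\) off the boundary of the result; if \(c'\) lies inside, it is boundary-parallel and can be pushed out.)

We also have \(i(c',b)=1\) in \(M'\).
If \(c'\) meets \(b\) more than once, then the two curves bound a bigon \(D\) \cite[Proposition~1.7]{Primer}, which we take to be innermost.
The boundary of \(D\) misses the connected non-planar surface \(K^-\ssm b\), so \(D\) misses that surface, and hence misses \(K^-\).
We can therefore push \(c'\) across \(D\) while keeping it off \(K^-\).
After finitely many such moves, \(c'\) meets \(K^-\cup b\) in a single transverse point.
Since \(K\) is, up to isotopy, a regular neighborhood of \(K^-\cup b\), a final isotopy gives \(c'\cap K=\gamma\).
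\end{proof}

So far we have not used the hypothesis on the ends of \(M\).

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let \(h\) be as in Proposition~\ref{prop:embedding}.
Since \(M\) has no planar ends, it has an exhaustion by compact subsurfaces \(\Sigma_1\subset\Sigma_2\subset\cdots\), each in the interior of the next, such that every component of \(M\ssm\bigcup_n\partial\Sigma_n\) has positive genus.
The images under \(h\) of the boundary components of the \(\Sigma_n\) are essential and pairwise non-isotopic.
Otherwise one or two of them would bound a disk, a once-punctured disk, or an annulus in \(M'\), and this planar surface would contain the image of a component of positive genus.

Give \(M'\) a complete hyperbolic metric by gluing pairs of pants whose cuffs are cusps or geodesics of length one.
Let \(\Sigma_n'\) be the subsurface with geodesic boundary that is isotopic to \(h(\Sigma_n)\).
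Isotope \(h(\Sigma_1)\) onto \(\Sigma_1'\).
Then isotope the image of \(\Sigma_2\) onto \(\Sigma_2'\) by an ambient isotopy supported outside \(\Sigma_1'\), and so on.
The resulting embeddings stabilize on each \(\Sigma_n\).
Their limit is an embedding \(H\colon M\to M'\) with \(H(\Sigma_n)=\Sigma_n'\), and \(\vp(t_e)=t_{H(e)}\) for every curve \(e\).

To see that \(H\) is onto, let \(L\subset M'\) be a connected finite union of the pairs of pants, of genus at least two.
It is filled by finitely many non-separating geodesics.
Each of these has the form \(a'=H(a)\), so they all lie in \(\Sigma_n'\) for some \(n\).
The geodesics in \(\partial\Sigma_n'\) cross none of them and hence miss the interior of \(L\).
Therefore \(L\subset\Sigma_n'\).
Such subsurfaces \(L\) exhaust \(M'\), so \(H\) is a homeomorphism.

Finally, for \(g\in G\) and any curve \(e\) in \(M\),
\[
t_{\vp(g)(H(e))}=\vp(g\,t_e\,g^{-1})=\vp(t_{g(e)})=t_{H(g(e))}.
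\]
Thus \(\vp(g)\) and \(HgH^{-1}\) agree on every curve of \(M'\), and they are equal by the Alexander method.
\end{proof}

\section{Proof of the main theorem}

It remains to show that \(\vp\) cannot kill a twist when \(G\) is mostly pure.

\begin{Thm}
\label{thm:main}
Let \(M\) be an orientable 2-manifold of infinite genus with no planar ends, and let \(G\le\mcg(M)\) be large and mostly pure.
Let \(M'\) be an orientable 2-manifold, and let \(G'\le\mcg(M')\) be large.
Then any continuous epimorphism \(\vp\colon G\to G'\) is induced by a homeomorphism.
\end{Thm}

\begin{proof}
Suppose \(\vp\) kills a non-separating twist.
Its conjugates generate \(\Gamma_c(M)\), so by continuity \(\vp\) kills \(\Gamma(M)\).
As \(\pmcg(M)/\Gamma(M)\) is abelian \cite{APV,PV}, the group \(A=\vp(G\cap\pmcg(M))\) is abelian, and it has countable index in \(G'\) because \(G\) is mostly pure.
Every element of \(A\) thus has countable conjugacy class in \(G'\), and so is finitely supported by Lemma~\ref{lem:countable}.
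It follows that \(A\), and hence \(G'\), is countable.
But \(\Gamma(M')\) is uncountable, since it contains the product of the twists about any subset of an infinite locally finite family of disjoint curves.
This contradiction shows that Theorem~\ref{thm:twist} applies.
\end{proof}

\begin{Rem}
The hypothesis that \(G\) is mostly pure cannot simply be dropped, although the introduction of \cite{Source} anticipates an extension to large subgroups.
Let \(M\) have end space \(\omega+1\), with every end non-planar.
By the classification of surfaces \cite{Richards}, the action on the isolated ends is a continuous epimorphism \(\mcg(M)\to\Sym(\mathbb N)\).
For any \(M'\) of infinite type, the action on curves embeds \(\mcg(M')\) in \(\Sym(\mathbb N)\) as a topological subgroup.
Its preimage \(G\le\mcg(M)\) is large, and \(G\to\mcg(M')\) is a continuous epimorphism with kernel \(\pmcg(M)\).
\end{Rem}

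\end{document}
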